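# A short proof that a constant number of edges can be optimally inserted into a planar graph in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chimani and Hliněný proved that a constant number of edges can be inserted into a planar graph with the minimum number of crossings in linear time. The minimum is over all embeddings of the graph, which must be connected with cut vertices of bounded degree. We give a short, self-contained proof. For a fixed embedding, a reflection argument leaves only boundedly many cases, and each is solved by shortest paths and uncrossing. One gluing lemma then handles both 2-cuts and cut vertices.

## 1. Introduction

Let $G$ be a connected planar graph and $F$ a set of $k$ new edges. The *multiple edge insertion* problem (MEI) asks for a drawing of $G+F$ with the fewest crossings among those in which no two edges of $G$ cross. The embedding of $G$ is not prescribed. Write $n=|V(G)|+|E(G)|$, which is $O(|V(G)|)$ when $G$ is simple.

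**Theorem 1** (Chimani and Hliněný [2]). *Fix $k$ and $\Delta$. If every cut vertex of $G$ has degree at most $\Delta$, and in particular if $G$ is 2-connected, then MEI can be solved in $O(n)$ time.*

**Previous work.** MEI is NP-hard when $k$ is part of the input [15]. Gutwenger, Mutzel and Weiskircher [9] solved the case $k=1$ in linear time, and approximation algorithms for larger $k$ appear in [1, 3]. Algorithms parameterized by the number of crossings, such as [4], do not give Theorem 1, because that number is unbounded even for $k=1$.

To my knowledge, [2] contains the only previous proof. In its arXiv version, the ends of $F$ are triangulated by locally and globally shortest paths. An analysis of switchbacks and spirals bounds the crossings with this triangulation, and "crossing certificates" detect forced crossings between new edges. A dynamic program over the SPQR-tree then tracks routing queries and the order in which they are visited. A further modification deals with cut vertices.

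**What is new.** The contribution is a simpler proof of the full theorem. We keep the two stages of [2], first fixing the embedding and then varying it, and simplify both.

* One reflection (Lemma 2) replaces the analysis of switchbacks and spirals. It provides the bounds needed in both stages. A shortest-path tree replaces the triangulation.
* Forced crossings are never computed. The algorithm just uncrosses shortest curves, and Lemma 4 shows that this is optimal.
* The dynamic program (Lemma 7) does not track the order in which an edge visits the parts of the graph. The same lemma serves for 2-cuts and for cut vertices.

The proof occupies Sections 2–6. Section 7, which is not needed for Theorem 1, gives the explicit bound $2^{\mathrm{poly}(k+\Delta)}n$. For 2-connected graphs this has the same form as the bound in [2]. We do not reproduce their finer dependence $\Delta^{O(k)}$ on the constant $\Delta$.

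**Sources of the ideas.** The reflection comes from the work of Schaefer and Štefankovič on string graphs [14]. Erickson and Nayyeri [6] adapted it to shortest non-crossing walks and combined it with an enumeration of crossing patterns. Here we apply it to curves that may cross. Lemma 4 is an elementary version of the bigon criterion (see [10]). Finding a shortest curve in a chain of copies of a disc follows [12, 2]. Lemma 8 is the minimum-cut replacement of [9]. All the lemmas are proved below.

**Standard tools.** We use the max-flow min-cut theorem, planar duality, and linear-time algorithms for planar embedding, blocks and SPQR-trees [13, 5, 8]. We also use that a shortest-path tree in a planar digraph with nonnegative lengths can be found in linear time [11].

## 2. Conventions

We work on the sphere. The edges of $G$ may carry positive integer weights, and crossing an edge of weight $w$ costs $w$. Each new edge joins two distinct vertices, called *terminals*. New edges have weight 1 and may be parallel. We assume $k\ge1$, since otherwise every embedding is optimal. Until Section 7, "bounded" and $O(\cdot)$ hide constants depending on $k$ and $\Delta$.

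Fix an embedding of $G$. Curves are piecewise linear and contain no vertex of $G$ except as an end. They are in general position: apart from common ends, they meet $G$ and each other in finitely many transversal crossings, with no triple points. The *length* of a curve is the total weight of its crossings with $G$. A curve is *shortest* if no curve with the same ends has smaller length. Subcurves of shortest curves are shortest.

A *routing* consists of one curve for each $f\in F$, joining its terminals. Its *cost* is its total length plus the number of crossings between different curves. Self-crossings are not charged, because cutting out loops makes the curves simple without raising the cost. Thus MEI asks for an embedding and a routing of minimum cost. We call this minimum $\mathrm{opt}$.

Two pairs of points on the boundary of a disc *alternate* if the four points are distinct and each pair separates the other along the boundary. Two curves in a disc, with four distinct ends on its boundary, cross an odd number of times exactly when their ends alternate.

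## 3. The reflection lemma

Fix an embedding of $G$. A *fence* is a finite set of shortest curves, called *arcs*, that have no intersections or self-intersections except at their ends. A routing is *tight* for a fence if it has minimum cost in this embedding and, subject to that, crosses the fence as few times as possible. Cutting out loops preserves tightness, so there is a tight routing whose curves are simple.

**Lemma 2.** *A tight routing crosses each arc fewer than $2^k$ times.*

*Proof.* Suppose an arc is crossed at least $2^k$ times. Walk along it and record, for each of the $k$ curves, the parity of the number of crossings so far. Some parity vector repeats. Hence some subarc $q$ in the interior of the arc is crossed at least once, and an even number of times by each curve.

Take a thin disc $W$ around $q$. View it as a round disc in which $q$ is the horizontal diameter, and in which $G$ and the routing appear as vertical segments. For $a\in\partial W$, let $\bar a$ be the mirror image of $a$ in $q$.

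Along each curve, pair the first passage through $W$ with the second, the third with the fourth, and so on. In such a pair, the curve crosses $W$ from a point $a$ to $\bar a$, travels outside $W$ to a point $\bar b$, and crosses $W$ from $\bar b$ to $b$. Replace this whole portion by the straight segment $ab$. Do this for all pairs at once.

The segment $ab$ crosses the same vertical segments of $G$ as the part of $q$ between the two passages. That part of $q$ is shortest, so $ab$ is no longer than the portion it replaces.

If two new segments $ab$ and $cd$ cross, then their ends alternate on $\partial W$, and so do the mirror images of their ends. The deleted pieces from $\bar a$ to $\bar b$ and from $\bar c$ to $\bar d$ therefore crossed in the disc outside $W$.

So the cost has not increased. But each new segment crosses $q$ at most once and replaces two crossings with $q$. This contradicts tightness. ∎

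## 4. A fixed embedding

Draw the dual of the embedded graph $G$, with the weights as lengths. Add each terminal as a sink, entered at length 0 from each incident face. Compute a shortest-path tree from an arbitrary dual vertex, and let $S$ be the union of its paths to the terminals. The terminals are leaves of $S$. Splitting $S$ at its root and its branch points gives a fence with fewer than $4k$ arcs.

Cutting the sphere along $S$ gives a closed disc $P$. Each terminal appears once on $\partial P$. Each arc appears twice, and we call its two copies *sides*. Since $S$ crosses each edge of $G$ at most once, the picture of $G$ in $P$ has size $O(n)$.

The points where a curve crosses $S$ are its *gates*. They cut the curves of a routing into *chords* of $P$. The *word* of a directed curve lists the sides through which it successively leaves $P$. We direct the edges of $F$ arbitrarily. The words of a routing then determine the side or terminal on which each end of each chord lies. A word is *reduced* if it puts the two ends of no chord on the same side.

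**Lemma 3.** *The words of a tight routing are reduced.*

*Proof.* Otherwise, choose a chord $\alpha$ with both ends on one side such that the interval $I$ of that side between its ends is minimal. Every chord with an end inside $I$ has its other end outside $I$, so it crosses $\alpha$.

Shortcut the curve containing $\alpha$ so that it runs alongside $I$ on the opposite side of the arc, omitting $\alpha$ and its two gates. The length does not increase, because the arc is shortest. There is one new crossing for each gate inside $I$, and it is paid for by the lost crossing of $\alpha$ with the chord at that gate. This contradicts tightness. ∎

A *bigon* of a routing consists of subcurves of two different curves that start at a crossing of these curves, end at another such crossing or at a common terminal, and have the same word. The subcurves may run in either direction along their curves.

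To *remove* a bigon, exchange its two subcurves and pull the curves apart at the one or two crossings where they now only touch. This preserves the ends, the words and the total length of the routing. It lowers the number of crossings among the curves, counting self-crossings.

**Lemma 4.** *Let $\rho$ and $\tau$ be routings with the same reduced words. If $\rho$ has no bigon, then any two different curves cross in $\rho$ at most as often as in $\tau$.*

*Proof.* Fix distinct $f,g\in F$. Since the words agree, the chords and gates of $\rho$ correspond to those of $\tau$. Define a graph $\Gamma$ whose vertices are the pairs $(\alpha,\beta)$, where $\alpha$ is a chord of $f$ and $\beta$ is a chord of $g$. Whenever a gate of $f$ and a gate of $g$ lie on the same arc, in different orders in $\rho$ and $\tau$, add an edge to $\Gamma$. It joins the pair of chords ending at these gates on one side of the arc to the pair ending there on the other side.

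Because the words are reduced, distinct edges of $\Gamma$ at $(\alpha,\beta)$ use distinct ends of $\alpha$ and distinct ends of $\beta$. So all degrees are at most 2, and a non-backtracking walk in $\Gamma$ moves monotonically along both curves, through the same sides. In particular, the components of $\Gamma$ are paths. Since $\rho$ has no bigon:

1. If a pair crosses in $\rho$, then it has no second common point in $\rho$, and no other pair in its component has a common point in $\rho$.

Swapping two ends that lie on the same side changes whether a pair alternates. Hence:

2. A pair with four distinct ends alternates in exactly one of $\rho$ and $\tau$ if and only if it has degree 1 in $\Gamma$.

By (1), each component accounts for at most one crossing of $\rho$. It remains to show that if a pair $\pi$ crosses in $\rho$, then some pair in its component crosses in $\tau$.

By (1), $\pi$ alternates in $\rho$. If it also alternates in $\tau$, we are done. Otherwise it has degree 1 by (2). Let $\pi'$ be the other end of its path. By (1), $\pi'$ has four distinct ends and does not alternate in $\rho$. By (2), it alternates in $\tau$, and so it crosses in $\tau$. ∎

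The next lemma is needed only for the running time.

**Lemma 5.** *Suppose we are given boundedly many pairs of points on $\partial P$, with no point repeated except terminals. In $O(n)$ time we can join each pair by a simple curve that is shortest within $P$, so that any two of these curves cross at most once.*

*Proof.* Add the curves one at a time. Choose each to be simple and shortest within $P$, where the earlier curves count as additional edges of weight 1. This is one shortest-path computation in a dual graph.

Adding such a curve $\beta$ raises the distance between two boundary points by at most 1, and only if they alternate with the ends of $\beta$. To see this, take a shortest curve between them and reroute it alongside $\beta$ between its first and last common points with $\beta$.

So the length of each new curve, including its crossings with earlier curves, is at most the original distance between its ends plus the number of earlier pairs alternating with them. It must cross the curves of all those pairs. Therefore it crosses each of them once, crosses no other earlier curve, and is shortest in the original sense. ∎

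**Proposition 6.** *For a fixed embedding of a connected graph, a routing of minimum cost can be found in $O(n)$ time.*

*Proof.* Try every assignment of reduced words of fewer than $4k2^k$ letters to the edges of $F$. For each assignment, do the following.

1. For each $f$, find a curve of minimum length with the assigned word $s_1\dots s_m$. To do so, take copies $P_0,\dots,P_m$ of $P$, and glue side $s_i$ of $P_{i-1}$ to the other side of the same arc in $P_i$. Allow passage only from $P_{i-1}$ to $P_i$. Find a shortest dual path from the first terminal of $f$ in $P_0$ to the second in $P_m$. This is a shortest path in a planar digraph of size $O(n)$.
2. Keep the gates, chosen to be distinct points, and redraw all chords by Lemma 5. The curves now have boundedly many crossings.
3. Remove bigons until none is left. There are boundedly many removals, and each bigon is found by inspecting the boundedly many crossings and gates.

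Return the cheapest routing found. The total time is $O(n)$.

Let $\tau$ be a tight routing. By Lemmas 2 and 3, its words are among those tried. The routing $\rho$ computed for these words has total length at most that of $\tau$. By Lemma 4, it also has no more crossings between different curves than $\tau$. So $\rho$ has minimum cost. ∎

From now on it suffices to find an optimal embedding, since Proposition 6 then supplies the drawing.

## 5. The gluing lemma

Let $T$ be a rooted tree with $O(n)$ nodes. Partition $E(G)$ into possibly empty parts $E_\nu$, one for each node $\nu$. For an edge $e$ of $T$, let $X_e$ be the set of vertices of $G$ incident with edges from parts on both sides of $e$.

We call this a *decomposition of width $b$* if $T$ has maximum degree at most $b$, if $1\le|X_e|\le b$ for all $e$, and if every embedding of $G$ admits open discs $D_e$ as follows.

* $D_e$ contains exactly the edges in the parts below $e$. Its boundary, called a *noose*, is a simple closed curve that meets $G$ exactly in $X_e$.
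* $D_e\subset D_{e'}$ if $e$ is below $e'$, and $D_e\cap D_{e'}=\emptyset$ if neither is below the other. Different nooses meet only in vertices of $G$.

The *region* of a node is the disc of its parent edge (the whole sphere, for the root) minus the discs of its child edges. We will solve the regions separately, recording only what happens on the nooses. The width $b$ will be bounded.

Each $f\in F$ has two *tips*, labelled $f$ and located at its two terminals. A *state* of a tree edge $e$ consists of:

* a cyclic sequence containing each vertex of $X_e$ once, together with at most $b2^k$ new vertices called *ports*, each labelled by an edge of $F$;
* a set $A_e$ of tips.

The ports stand for crossings with the noose, and $A_e$ stands for the tips whose curves start into $D_e$.

The *wheel* of a state is built as follows. Turn the cyclic sequence into a cycle, the *rim*, putting two dummy vertices between any two consecutive entries. Join every rim vertex to a new dummy vertex, the *hub*. Each triangle at the hub then has at most one non-dummy vertex. Give all wheel edges a weight $M>\mathrm{opt}$. Such an $M$ can be found by applying Proposition 6 to any embedding of $G$.

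A *configuration* at a node $\nu$ consists of a state for each incident tree edge and a matching, as follows.

* The *local graph* $L$ is the union of $E_\nu$ and the wheels of these states.
* The sets $A_e$ of the child edges must be disjoint subsets of the set of the parent edge. At the root, we use the set of all tips in place of the latter. The remaining tips of that set *belong to* $\nu$, and must be located in $L$.
* The matching is a perfect matching of the ports of $L$ and the tips belonging to $\nu$. Matched objects must have the same label.

The *local problem* is to insert the matched pairs as new edges into $L$, minimizing over the *proper* embeddings of $L$: those in which every triangle at a hub bounds a face. Its optimum is the *value* of the configuration, or $\infty$ if there is no proper embedding. The number of new edges is bounded.

If $L$ is 2-connected, then every embedding is proper, because anything inside a triangle at a hub would be attached at a single vertex. In that case the local problem is an ordinary instance of MEI.

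**Lemma 7.** *The number $\mathrm{opt}$ is the minimum total value of a choice of one configuration per node in which adjacent nodes agree on the state of their common edge. Hence, given a decomposition of bounded width whose local problems can each be solved in time linear in their size, MEI can be solved in $O(n)$ time.*

*Proof.* Take an optimal embedding and its nooses. The vertices of $X_e$ cut each noose into at most $b$ arcs. Each arc lies in a face, so it has length 0 and is shortest. These arcs form a fence. Take a tight routing with simple curves. By Lemma 2, it crosses each noose fewer than $b2^k$ times.

Make these crossings the ports, and let $A_e$ consist of the tips whose curves start into $D_e$. The pieces of the routing in a region define its matching. Drawing a wheel beyond each noose of the region, with its rim on the noose, gives a solution of the local problem. The costs of these solutions sum to $\mathrm{opt}$. So the minimum total value is at most $\mathrm{opt}$.

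Conversely, take a choice of minimum total value, with optimal local drawings. The total is less than $M$, so no wheel edge is crossed. No curve lies in a triangle at a hub, because its ends are two distinct non-dummy vertices.

For each tree edge, remove the hub's side of the rim from the two spheres containing its wheel, and glue the two spheres along the rim. Finally erase all rims. Since $T$ is a tree, the result is a sphere. The copies of any vertex of $G$ occur in a subtree of $T$, so they have all been identified. We thus obtain an embedding of $G$.

Among the pieces labelled $f$, each port labelled $f$ is an end of exactly two, and each tip of $f$ is an end of exactly one. These pieces therefore form a curve between the terminals of $f$, together with some closed curves, which we discard. The resulting routing costs at most the total value. This proves the equality.

Each node has boundedly many configurations, and the local graphs have total size $O(n)$. Solve all local problems. Then compute bottom-up, for each state of each tree edge, the cheapest choice of configurations below it. Trace back an optimal choice and glue its embeddings. ∎

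## 6. Proof of Theorem 1

We first shrink the parts of $G$ that contain no terminals.

**Lemma 8.** *Let $G$ be the union of edge-disjoint connected graphs $C$ and $H$ that share exactly two vertices $u,v$, and suppose all terminals lie in $H$. Let $\lambda$ be the minimum weight of a $u$–$v$ cut in $C$. Let $G'$ be $H$ with an additional edge $uv$ of weight $\lambda$. Then $G$ and $G'$ have the same optimum. In time linear in the size of $C$, we can compute $\lambda$ and turn an optimal embedding of $G'$ into one of $G$.*

*Proof.* By max-flow min-cut, $C$ contains $\lambda$ paths from $u$ to $v$ such that an edge of weight $w$ lies on at most $w$ of them. Given a drawing of $G+F$, keep the path that is crossed least often as the edge $uv$, and erase the rest of $C$. By averaging, the cost does not increase.

Conversely, take any embedding of the planar graph $C+uv$ and slit it open along the added edge. This draws $C$ in a disc with $u$ and $v$ on the boundary. By duality, $\lambda$ is the length of a shortest curve across this disc separating $u$ from $v$, so it can be computed in linear time. Given a drawing of $G'+F$, replace $uv$ by a thin copy of this disc. Stretch a narrow strip around the shortest curve so that it covers all crossings on $uv$. Each of these crossings still costs $\lambda$. ∎

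### 2-connected graphs

Let $G$ be 2-connected with at least three vertices. We use the following standard properties of its SPQR-tree, which has total size $O(n)$ and can be computed in linear time [13, 5, 8].

* Each node carries a *skeleton*, a planar graph on a subset of $V(G)$. It is a cycle, a simple 3-connected graph, or a *bundle* of at least three parallel edges. No two bundles are adjacent.
* Each tree edge corresponds to two *virtual edges* with the same ends, one in each of its two skeletons. The other skeleton edges partition $E(G)$.
* Every embedding of $G$ arises by embedding the skeletons in separate spheres, slitting the virtual edges open, and gluing corresponding slits.

The slits are nooses. So the SPQR-tree is a decomposition with $|X_e|=2$, and it remains to bound its degrees.

For each terminal, mark one node whose skeleton contains it and is not a bundle. Let $T$ be the smallest subtree containing the marked nodes. It has at most $2k$ leaves, and hence maximum degree at most $2k$.

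Each virtual edge leading out of $T$ stands for a subgraph $C$ as in Lemma 8. Replace that subgraph by a weighted edge. Then merge the non-virtual edges of each bundle into one, again by Lemma 8. This takes $O(n)$ time in total. Now $T$ is the SPQR-tree of the reduced graph, and every bundle has at most $2k+1$ edges. So $T$ is a decomposition of width $2k$.

Each local graph is a skeleton with its virtual edges replaced by wheels. Its embeddings are obtained by embedding the skeleton and choosing one of two mirror images for each wheel. A cycle has one embedding, a 3-connected planar graph has two, and our bundles have at most $(2k)!$. We solve the local problem by applying Proposition 6 to each of these boundedly many embeddings. Lemma 7 now solves MEI for weighted 2-connected graphs in $O(n)$ time.

### Connected graphs

Repeatedly delete a leaf block that contains no terminal other than possibly its cut vertex, keeping the cut vertex. Such a block can be put back next to that vertex without crossings. The block–cut tree $T$ now has at most $2k$ leaves, and hence maximum degree at most $2k$.

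Subdivide every edge twice, giving all three pieces its weight. This does not change the optimum. "Block" and "cut vertex" still refer to the nodes of $T$. For a cut vertex $c$, let $E_c$ consist of the edges incident with $c$. For a block $B$, let $E_B$ consist of the remaining edges of the subdivided $B$.

For a tree edge $e=cB$, the set $X_e$ consists of the at most $\Delta$ neighbours of $c$ in the subdivided $B$. These sets are pairwise disjoint, and $G-X_e$ has exactly two components, one on each side of $e$.

To find the nooses, fix an embedding and let $K_e$ be the connected subgraph formed by the edges below $e$. The rest of $G$ is connected, so it lies in one face of $K_e$. Take the boundary, in that face, of a thin neighbourhood of $K_e$, using thinner neighbourhoods for lower tree edges. This curve crosses $G$ once next to each vertex of $X_e$ and nowhere else. Slide it to pass through those vertices. This gives the required nooses, so we have a decomposition of width $\max(2k,\Delta)$.

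At a cut vertex, or at a block that was a single edge, the local graph is connected and has bounded size. Apply Proposition 6 to each of its proper embeddings.

At any other block $B$, the local graph arises from the subdivided $B$ by replacing each cut vertex with a wheel through its neighbours. Replacing a vertex of a 2-connected graph by a 2-connected graph containing its neighbours preserves 2-connectivity. So the local problem is a 2-connected instance of MEI with boundedly many new edges. We test it for planarity and, if it is planar, solve it in linear time as above.

Lemma 7 now proves Theorem 1. ∎

## 7. The dependence on $k$ and $\Delta$

Two small changes give the running time $2^{\mathrm{poly}(k+\Delta)}n$.

**Fewer words.** In Proposition 6 it suffices to try reduced words of simple curves. The chords of such a curve are disjoint. So the numbers of chords between each two sides or terminals determine the order of the chord ends on every side, and hence the word. (These are normal coordinates; compare [6, 7].) There are $O(k^2)$ such numbers, each at most $4k2^k$, which leaves $2^{O(k^3)}$ words per edge.

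Each of the $2^{O(k)}$ curves drawn in Lemma 5 is shortest within $P$, so it crosses $G$ at most $2n$ times. Each assignment of words therefore takes $2^{O(k)}n$ time, and Proposition 6 takes $2^{O(k^4)}n$ time.

**Fewer ports.** In the definition of a state, $b2^k$ can be replaced by $bk^2$. To see this, cut an optimal routing at its crossings with $G$, and suppose some face contains $m$ of the pieces. Shortcut each curve within that face from its first piece there to its last. This lowers the total length by at least $m-k$.

Then, while two different curves cross twice, exchange their portions between two such crossings. Each exchange preserves the total length and lowers the number of crossings, counting self-crossings. At the end there are at most $\binom k2$ crossings between different curves. Optimality gives $m\le k+\binom k2\le k^2$.

Return to the optimal routing. View each face as a round disc, with its corners opened into intervals, in which the noose arcs are disjoint straight segments. Straighten all pieces of the routing. This does not raise the cost, because straight pieces cross only if their ends alternate. Each noose arc is now crossed at most $k^2$ times, as required.

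With these changes, each node has $2^{\mathrm{poly}(k+\Delta)}$ configurations. Each local problem has $\mathrm{poly}(k+\Delta)$ new edges, and each enumeration of embeddings has $2^{\mathrm{poly}(k+\Delta)}$ cases. Lemma 7 is applied at only two levels, so the total time is $2^{\mathrm{poly}(k+\Delta)}n$.
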